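\documentclass[reqno,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Theorem F}
\newtheorem{app}{Application}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Berk}{\mathbf{P}^1}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Ram}{\mathcal{R}_\varphi}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ord}{\operatorname{ord}}

\title{A Short Proof of Faber's Bounds for the\\ Berkovich Ramification Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faber proved that the Berkovich ramification locus of a tamely ramified rational function stays within bounded distance of the connected hull of its critical points, and that $1/(p-1)$ is a bound in mixed characteristic $(0,p)$. We give a short proof of these results, of the converse in positive characteristic, and of the description of the locus near a critical point. The uniform bound comes from a single polynomial identity, which yields the non-Archimedean Rolle theorem for rational functions directly.
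\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$, complete for a nontrivial non-Archimedean absolute value, with residue characteristic $p\ge 0$. A rational function $\varphi\in k(z)$ of degree $d\geq 1$ acts on the Berkovich line $\Berk$, and it has a multiplicity $m_\varphi(x)\ge 1$ at each point. Its \textbf{ramification locus} is $\Ram=\{x\in\Berk: m_\varphi(x)>1\}$. The classical points of $\Ram$ are the critical points of $\varphi$; let $H_\varphi\subset\Berk$ denote their \textbf{connected hull}. In \cite{FaberII}, Faber determined how far $\Ram$ can reach from $H_\varphi$. The purpose of this note is to give a much shorter proof of his theorems. We keep his lettering.

Distances are measured with the $\mathrm{PGL}_2(k)$-invariant metric $\rho$ on $\HH=\Berk\smallsetminus\PP^1(k)$, for which $\rho(\zeta_{a,r},\zeta_{a,R})=\log(R/r)$ when $0<r\le R$. Here $\zeta_{a,r}$ is the point attached to the closed disk $D(a,r)\subset k$. Logarithms have base $|p|^{-1}$ in mixed characteristic and base $e$ otherwise. A classical point is infinitely far from every other point. We write $H_\varphi+r$ for the set of points at distance at most $r$ from $H_\varphi$.

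\begin{thmD}[Characteristic Zero]
If $\mathrm{char}(k)=0$, then
\[
\Ram\subset H_\varphi+\begin{cases}0&\text{if $p=0$ or $p>d$,}\\ \frac1{p-1}&\text{if $0<p\le d$.}\end{cases}
\]
\end{thmD}

The difficulty in Theorem~D is that a disk with no critical point may contain poles, and may even be mapped onto all of $\PP^1(k)$. On a disk without poles, the required estimate is Robert's $p$-adic Rolle theorem \cite[\S2.4]{Robert}; a brief proof by Berkovich is recorded in \cite{Baldassarri}. Faber reduces to that case by constructing a ``visible ramification'' function on $\HH$. His analysis of this function rests on the results of \cite{FaberI} concerning the components of $\Ram$, inseparable reduction, surplus multiplicities, and extension of scalars. Baldassarri \cite{Baldassarri} uses $p$-adic connections to treat disks that avoid the full preimage of the critical values, and he notes that this does not recover Theorem~D. Cohen, Temkin, and Trushin \cite{CTT} and Temkin \cite{Temkin} describe ramification loci on general curves, but relative to a skeleton furnished by semistable reduction. We know of no proof of the full statement other than Faber's.

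Call $\varphi$ \textbf{tamely ramified} if $\mathrm{char}(k)$ divides the multiplicity of no critical point.

\begin{thmE}[Positive Characteristic]
Let $\mathrm{char}(k)>0$ and let $\varphi$ be separable.\footnote{Separability is a standing convention in \cite[\S2]{FaberII}, and it is needed here. For inseparable $\varphi$ every classical point is critical, so the inclusion holds trivially for all $r>0$.} Then $\Ram\subset H_\varphi+r$ for some real $r\geq 0$ if and only if $\varphi$ is tamely ramified.
\end{thmE}

Put $\gamma=1$ if $p=0$ or $p>d$, and $\gamma=|p|^{-1/(p-1)}$ if $\mathrm{char}(k)=0$ and $0<p\le d$. The radius in Theorem~D is then $\log\gamma$. Faber draws two consequences for classical disks.

\begin{app}[Rolle's Theorem]\label{app:rolle}
If $\mathrm{char}(k)=0$ and $\varphi$ vanishes at two distinct points of $D(a,r)$, then $D(a,\gamma r)$ contains a critical point.
\end{app}

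\begin{app}\label{app:onto}
If $\mathrm{char}(k)=0$ and $\varphi$ maps $D(a,r)$ onto $\PP^1(k)$, then $D(a,\gamma r)$ contains a critical point.
\end{app}

We reverse this order: Rolle's theorem comes first, and Theorem~D follows from it in a few lines. Write $\varphi=f/g$. The main step is to show that each polynomial $f^{(n)}g-fg^{(n)}$ has Gauss norm at most that of the Wronskian $f'g-fg'$. Since only polynomials appear, the poles of $\varphi$ need no attention. Theorem~E is deduced from the following local description, which we also reprove.

\begin{thmF}
Let $\varphi$ be separable, and let $c$ be a critical point of multiplicity $m$.
\begin{enumerate}
\item If $p\nmid m$, then $U\cap\Ram=U\cap H_\varphi$ for some open Berkovich disk $U$ about $c$.
\item If $p\mid m$ and $\mathrm{char}(k)=0$, then $U\cap\Ram=U\cap\bigl(H_\varphi+\frac1{p-1}\bigr)$ for some such $U$.
\item If $p\mid m$ and $\mathrm{char}(k)=p$, then $U\cap\Ram\not\subset H_\varphi+r$ for every such $U$ and every real $r\ge 0$.
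\end{enumerate}
\end{thmF}

Several ingredients have earlier sources. Up to factorials, the polynomials $f^{(n)}g-fg^{(n)}$ are the coefficients of Faber's auxiliary polynomial \cite[\S2.1]{FaberII}. He too exploits the fact that the Wronskian has constant absolute value on a disk without critical points, and our proof of Theorem~F streamlines his local expansion. The norm inequality is a weak form of the order two case of an estimate of Dwork and Robba \cite{DworkRobba}, applied to the differential equation with solutions $f$ and $g$. Bounding Taylor coefficients at the Gauss point and transferring the bound into the disk is Dwork's method, which Baldassarri applies to a connection of rank $d$. What we add is the observation that the rank two equation gives all of Theorem~D, and that one identity suffices for the estimate.

Section~\ref{sec:lemmas} contains the norm inequality and a lemma relating ramified points to classical ones. Theorem~D and the applications are proved in Section~\ref{sec:D}, and Theorems~F and~E in Section~\ref{sec:local}. Section~\ref{sec:examples} gives two examples. No result of \cite{FaberII} is used.

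\section{Two Lemmas}\label{sec:lemmas}

\noindent\textbf{Convention.} From now on $\varphi=f/g$ is separable, with $f,g\in k[z]$ coprime. We assume $d\geq2$, since for $d=1$ the map is an automorphism and all the statements are trivial.

\subsection{Higher Wronskians}

For $n\geq1$, define the \textbf{higher Wronskian}
\[
W_n=f^{(n)}g-fg^{(n)}\in k[z].
\]
The polynomial $W_1$ is nonzero, and its roots are the finite critical points of $\varphi$. Let $\|h\|$ be the Gauss norm of a polynomial $h$, that is, the largest absolute value of a coefficient. It is multiplicative by Gauss's lemma, and $\|h'\|\le\|h\|$.

\begin{lem}\label{lem:wronskian}
For all $n\ge1$ we have $\|W_n\|\le\|W_1\|$.
\end{lem}

\begin{proof}
Since $W_n'=W_{n+1}+(f^{(n)}g'-f'g^{(n)})$ and $g\,(f^{(n)}g'-f'g^{(n)})=g'W_n-g^{(n)}W_1$, we have
\[
g\,W_{n+1}=g\,W_n'-g'\,W_n+g^{(n)}\,W_1 .
\]
Take norms and cancel $\|g\|$ to get $\|W_{n+1}\|\le\max\{\|W_n\|,\|W_1\|\}$. Now use induction.
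\end{proof}

\subsection{Ramified Points and Classical Points}

We need three foundational properties of the multiplicity, all found in \cite[\S9.1]{BR} and recalled in \cite[\S3]{FaberI}. The third is used only in Section~\ref{sec:local}.
\begin{itemize}
\item[(M1)] The set $\Ram$ is closed, and $\mathcal{R}_{\sigma\circ\varphi\circ\tau}=\tau^{-1}(\Ram)$ for $\sigma,\tau\in\mathrm{PGL}_2(k)$ \cite[Prop.~9.28]{BR}.
\item[(M2)] Each weak neighborhood of $x\in\Berk$ contains $m_\varphi(x)$ classical points, counted with multiplicity, that have the same image under $\varphi$ \cite[Cor.~9.17]{BR}.
\item[(M3)] If the reduction $\widetilde\varphi$ is nonconstant, then $m_\varphi(\zeta_{0,1})=\deg\widetilde\varphi$.
\end{itemize}
By (M1) and the invariance of $\rho$, we may change coordinates freely on the source and the target. Note also that a critical point whose multiplicity $m$ is not divisible by $\mathrm{char}(k)$ is never the only critical point: it contributes $m-1\le d-1$ to the total $2d-2$ in the Hurwitz formula.

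We write $D(a,r)^-$ for an open disk in $k$, and $\DD(a,r)^-$ for the corresponding Berkovich disk. A point $x\ne\infty$ of $\Berk$ is a seminorm $|\cdot|_x$ on $k[z]$, with diameter $\diam(x)=\inf_{u\in k}|z-u|_x$. Assuming that $\varphi$ has a finite critical point, set
\[
\delta(x)=\min\{|z-c|_x : c\in k\text{ is a critical point}\}.
\]
For $a\in k$, this is the distance from $a$ to the nearest critical point. If $x\in\HH$, the point of the segment $[c,\infty]$ closest to $x$ lies above $x$ and has diameter $|z-c|_x$. The union of these segments over the finite critical points contains $H_\varphi$, and equals $H_\varphi$ when $\infty$ is critical. Therefore
\begin{equation}\label{eq:distance}
\rho(x,H_\varphi)\ \ge\ \log\frac{\delta(x)}{\diam(x)}\qquad(x\in\HH),\qquad\text{with equality if $\infty$ is critical.}
\end{equation}

\begin{lem}\label{lem:pair}
Let $x\in\Ram\cap\HH$ and suppose that $\diam(x)<r\le\delta(x)$. Then there are distinct $a,b\in k$ with $\varphi(a)=\varphi(b)$ and $|a-b|<r$, such that $|a-c|=|z-c|_x$ for every finite critical point $c$. In particular, $\delta(a)=\delta(x)$.
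\end{lem}

\begin{proof}
Choose $u\in k$ with $x\in\DD(u,r)^-$. If $a\in D(u,r)^-$ and $c\in k$ is critical, then $|z-a|_x<r\le|z-c|_x$, so $|a-c|=|z-c|_x>0$. In particular, every point of $D(u,r)^-$ has multiplicity one. By (M2), two distinct points of this disk have the same image.
\end{proof}

\section{Rolle's Theorem and Theorem D}\label{sec:D}

In this section $k$ has characteristic zero. Legendre's formula gives $\ord_p(n!)\le(n-1)/(p-1)$ when $p>0$, and $|n!|=1$ when $p=0$ or $p>n$. In all cases,
\begin{equation}\label{eq:legendre}
|n!|\ge\gamma^{1-n}\qquad(1\le n\le d).
\end{equation}

\begin{prop}\label{prop:rolle}
If $a,b\in k$ are distinct and $\varphi(a)=\varphi(b)$, then $\varphi$ has a critical point $c\in k$ with $|c-a|\le\gamma|b-a|$.
\end{prop}

\begin{proof}
Suppose not. Since $W_1$ has finitely many roots, an affine change of variable arranges that $a=0$, that $0<|b|<1/\gamma$, and that each root $c$ of $W_1$ has $|c|\geq1$. Then $\|z-c\|=|c|$ for each root, so $\|W_1\|=|W_1(0)|\neq0$. By Lemma~\ref{lem:wronskian}, $|W_n(0)|\le|W_1(0)|$ for all $n$. Taylor's formula for $f$ and $g$ gives
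\[
0=f(b)g(0)-f(0)g(b)=\sum_{n=1}^dW_n(0)\,\frac{b^n}{n!}.
\]
For $2\le n\le d$ we have $|b|^{n-1}<|n!|$ by \eqref{eq:legendre}. So the term $W_1(0)\,b$ is strictly larger than every other term, and the sum cannot vanish.
\end{proof}

\begin{proof}[Proof of Theorem D]
There are at least two critical points; move one to $\infty$. Let $x\in\Ram\smallsetminus H_\varphi$. Then $x\in\HH$, and $\diam(x)<\delta(x)$ by \eqref{eq:distance}. For any $r$ with $\diam(x)<r\le\delta(x)$, take $a,b$ as in Lemma~\ref{lem:pair}. Proposition~\ref{prop:rolle} gives
\[
\delta(x)=\delta(a)\le\gamma|a-b|<\gamma r .
\]
Letting $r$ decrease to $\diam(x)$ and applying \eqref{eq:distance}, we obtain $\rho(x,H_\varphi)\le\log\gamma$.
\end{proof}

\begin{proof}[Proof of the Applications]
Application~\ref{app:rolle} is immediate from Proposition~\ref{prop:rolle}. For Application~\ref{app:onto}, take $b\in k$ with $|b-a|>r$. Some point of $D(a,r)$ has the same image as $b$, so the proposition places a critical point in $D(a,\gamma|b-a|)$. Let $|b-a|$ decrease to $r$, and recall that there are only finitely many critical points.
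\end{proof}

\section{The Locus Near a Critical Point}\label{sec:local}

We now prove Theorem~F, with $k$ of any characteristic. Choose coordinates with $c=0=\varphi(0)$. If there is a second critical point, as there must be in parts (1) and (2), place it at $\infty$. After scaling the source and the target, we may assume that $D(0,1)$ contains no pole and no other critical point, and that on this disk
\[
\varphi(z)=z^m+\sum_{j>m}u_jz^j,\qquad|u_j|\le1 .
\]
Then $\delta(x)=|z|_x$ on $\DD(0,1)^-$. For $a\in k$ with $0<|a|<1$, expand
\[
a^{-m}\varphi(a+at)=(1+t)^m+\sum_{j>m}u_ja^{j-m}(1+t)^j=\sum_{n\geq0}e_nt^n\qquad(|t|\le 1).
\]
The coefficients $e_n=e_n(a)$ satisfy
\begin{equation}\label{eq:coeff}
\Bigl|e_n-\binom mn\Bigr|\le|a|\quad\text{for all $n$;}\qquad\text{in particular, $|e_n|\le1$ and $|e_m|=1$.}
\end{equation}

\begin{lem}\label{lem:criterion}
Let $s\in|k^\times|$ with $s\le1$. If $|e_n|s^{n-1}\ge|e_1|$ for some $n\ge2$, then $\zeta_{a,s|a|}\in\Ram$.
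\end{lem}

\begin{proof}
Choose $\lambda\in k$ with $|\lambda|=s$. The function $\sum_{i\ge1}e_i\lambda^it^i$ is obtained from $\varphi$ by changes of coordinate under which $\zeta_{a,s|a|}$ becomes the Gauss point. It has no pole in $D(0,1)$, so after dividing by a coefficient of largest absolute value, we may compute its reduction term by term. By hypothesis, the result is a polynomial of degree at least $2$. Apply (M3).
\end{proof}

\subsection{The Case $p\nmid m$}

Take $U=\DD(0,1)^-$, so that $U\cap H_\varphi=[0,\zeta_{0,1})$. By \eqref{eq:coeff}, $|e_1|=|e_m|=1$ for every $a$. Lemma~\ref{lem:criterion} with $s=1$ shows that each $\zeta_{0,|a|}$ is ramified. Since $\Ram$ is closed, it contains $U\cap H_\varphi$.

Suppose that $x\in U\cap\Ram$ lies outside $H_\varphi$. Lemma~\ref{lem:pair} with $r=\delta(x)=|z|_x$ provides distinct $a,b$ with $\varphi(a)=\varphi(b)$ and $|b-a|<|a|=|z|_x<1$. Writing $b=a+at$, we get $\sum_{n\ge1}e_nt^n=0$ with $0<|t|<1$. This is impossible, because the term $e_1t$ strictly dominates the others.

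\subsection{The Case $p\mid m$ in Characteristic Zero}

Take $U=\DD(0,|m|)^-$ and put $Y=U\cap\bigl(H_\varphi+\frac1{p-1}\bigr)$. Theorem~D gives $U\cap\Ram\subset Y$. For the reverse inclusion, note that each point of $Y$ is a limit of type~II points of $Y$, taken along the segment joining it to $\infty$. As $\Ram$ is closed, it suffices to treat type~II points. By \eqref{eq:distance}, these have the form $\zeta_{a,s|a|}$ with $0<|a|<|m|$, $s\in|k^\times|$, and $|p|^{1/(p-1)}\le s\le1$.

Since $p\mid m$, the number $\binom mp=\frac mp\prod_{i=1}^{p-1}\frac{m-i}{i}$ has absolute value $|m/p|$. So \eqref{eq:coeff} gives $|e_1|=|m|$ and $|e_p|=|m/p|$. Thus $|e_p|s^{p-1}\ge|e_1|$, and Lemma~\ref{lem:criterion} applies.

\subsection{The Case $p\mid m$ in Characteristic $p$}

Now $m=0$ in $k$, so \eqref{eq:coeff} gives $|e_1|\le|a|$ and $|e_m|=1$. By Lemma~\ref{lem:criterion}, the point $x_a=\zeta_{a,s|a|}$ is ramified for $s=|a|^{1/(m-1)}$. As $a\to0$, it eventually lies in any given open disk about $0$, while $\rho(x_a,H_\varphi)\ge\log(1/s)\to\infty$ by \eqref{eq:distance}. This completes the proof of Theorem~F.

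\subsection{Deduction of Theorem E}

Only a region bounded away from the critical points remains, and there a crude estimate is enough.

\begin{proof}[Proof of Theorem E]
If $\varphi$ is not tamely ramified, then no radius works, by Theorem~F(3).

Suppose that $\varphi$ is tamely ramified. It has at least two critical points; move one to $\infty$. Applying Theorem~F(1) at each critical point, we find $0<\varepsilon<R$ such that all finite critical points lie in $D(0,R)$ and
\[
\varepsilon\le\delta(x)\le R\qquad\text{for all }x\in\Ram\smallsetminus H_\varphi .
\]
Let $X=\{a\in k:\varepsilon\le\delta(a)\le R\}$, a subset of $D(0,R)$. Factoring $W_1$ shows that $|W_1|$ has a positive lower bound on $X$. We may write
\[
f(a+t)g(a)-f(a)g(a+t)=t\,\bigl(W_1(a)+t\,Q(a,t)\bigr)
\]
with $Q$ a polynomial, which is bounded for $|a|\le R$ and $|t|\le\varepsilon$. Hence there is $\eta\in(0,\varepsilon]$ such that $\varphi(a+t)\ne\varphi(a)$ whenever $a\in X$ and $0<|t|<\eta$.

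Let $x\in\Ram\smallsetminus H_\varphi$. If $\diam(x)<\eta$, then Lemma~\ref{lem:pair} with $r=\eta$ contradicts the choice of $\eta$. So $\diam(x)\ge\eta$, and \eqref{eq:distance} yields $\rho(x,H_\varphi)\le\log(R/\eta)$.
\end{proof}

\section{Examples}\label{sec:examples}

Let $k$ have characteristic zero and residue characteristic $p>0$. The first example shows that the constants are sharp, as Faber observed. The second shows what Lemma~\ref{lem:wronskian} gains over the obvious estimate.

\begin{example}
For each $d\ge p$, the polynomial $z^p+z^d$ has degree $d$ and multiplicity $p$ at the origin. By Theorem~F(2), the radius $1/(p-1)$ in Theorem~D cannot be lowered. Equality holds in Proposition~\ref{prop:rolle} for $\varphi=z^p$, with $a=1$ and $b$ a primitive $p$th root of unity.
\end{example}

\begin{example}
Take $f=z^{p+1}+p$ and $g=z$, as in \cite[Ex.~5.3]{FaberII}. Here $W_1=p(z^{p+1}-1)$, so $D(0,1)^-$ contains no critical point. Yet $\varphi$ maps this disk onto $\PP^1(k)$, and no change of coordinate on the target removes the pole. The obvious estimate $\|W_n\|\le\|f\|\,\|g\|=1$ is too weak for the proof of Proposition~\ref{prop:rolle}, because $\|W_1\|=|p|$. In fact
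\[
W_n=(p+1)\,p\cdots(p+2-n)\,z^{p+2-n}\qquad(2\le n\le p+1),
\]
so $\|W_n\|=|p|$ in this range, and Lemma~\ref{lem:wronskian} is an equality.
\end{example}

\end{document}
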